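\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ques}[theo]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Pin}{\mathrm{Pin}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\rank}{rank}

\title{Involutions, lattices, and instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konno, Miyazawa and Taniguchi proved that $c_1(\fraks)^2\le\sigma(W)$ when an involution of odd type acts trivially on $H^+(W)$ and reverses the spin$^c$ structure $\fraks$. We prove a Donaldson-type theorem for all smooth involutions acting trivially on $H^+(W)$, with no assumption on the fixed-point set or on spin$^c$ structures. If $H_1(W;\Z_2)=0$ and $b^+(W)>0$, every Voronoi-relevant vector of the anti-invariant lattice has norm at most $b^+(W)+1$. This is optimal for every value of $b^+$. When $b^+=1$ we determine exactly which isometries of the intersection form are induced by smooth involutions. We give applications to surfaces bounded by torus knots and to non-smoothable involutions.
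\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

This paper extends Donaldson's diagonalization theorem to involutions whose anti-invariant intersection form is definite. Unless stated otherwise, $W$ is a closed connected oriented smooth 4-manifold and $\iota\ne\mathrm{id}$ is an orientation-preserving smooth involution of $W$. We write $b^+_\iota(W)$ for the positive index of the intersection form on the invariant part of $H^2(W;\R)$. Our starting point is the following theorem of Konno, Miyazawa and Taniguchi.

\begin{theo}[{\cite[Theorem 1.1]{KMT}}]\label{theo:KMT}
Assume $b_1(W)=0$ and $b^+_\iota(W)=b^+(W)$. If $\fraks$ is a spin$^c$ structure with $\iota^*\fraks\cong\bar\fraks$ for which $\iota$ is of odd type, then
\begin{equation}\label{eq:KMT}
c_1(\fraks)^2-\sigma(W)\le0 .
\end{equation}
\end{theo}

Such an $\fraks$ is called real, and in this situation odd type means that the fixed-point set is a surface. On a negative-definite 4-manifold, the inequalities \eqref{eq:KMT} for all spin$^c$ structures are equivalent to Donaldson's theorem \cite{Do,El}. For an involution they fall short of describing the lattice, because they only involve anti-invariant characteristic vectors. No such vector exists once some invariant class has odd square, as happens after a single blow-up at a fixed point.

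Theorem~\ref{theo:KMT} now has a version for $b_1>0$ \cite{Ba25}. Its relative form has been refined in \cite{BH}, extended to spin orbifolds in \cite{FT}, and made computable for many plumbings in \cite{KPT,Jo}. These real Seiberg--Witten inequalities all require a real spin$^c$ structure.

The closest precedents for our results concern free involutions. Fr\o yshov \cite{Fr12} used instantons to diagonalize definite intersection forms with twisted coefficients, assuming $b^+\le2$ and conditions on torsion. Nakamura \cite{Na} obtained a Seiberg--Witten counterpart. The involutions studied here always have fixed points, and $b^+$ is arbitrary.

\subsection{A constraint on arbitrary involutions}

Put
\[
H=H^2(W;\Z)/\mathrm{Tor},\qquad L=\{x\in H\mid \iota^*x=-x\},\qquad \langle x,y\rangle=-x\cdot y .
\]
The condition $b^+_\iota(W)=b^+(W)$ says that $(L,\langle\ ,\ \rangle)$ is positive definite. We call $|x|^2=\langle x,x\rangle$ the norm of $x$. Let $\Min(e)$ be the set of vectors of least norm in the coset $e+2L$. A non-zero vector $e$ is {\it relevant} if $\Min(e)=\{\pm e\}$. The relevant vectors are those defining the facets of the Voronoi cell, and they generate $L$. Our main theorem is the following.

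\begin{theo}\label{theo:main}
Assume $H_1(W;\Z_2)=0$ and $b^+_\iota(W)=b^+(W)>0$. Then every relevant vector $e\in L$ satisfies
\begin{equation}\label{eq:main}
|e|^2\le b^+(W)+1 .
\end{equation}
In particular, $L$ is generated by vectors of norm at most $b^+(W)+1$. For each positive value of $b^+$, equality occurs on some simply-connected $W$.
\end{theo}

The fixed-point set may consist of points, surfaces, or both. The constraint is unchanged by blowing up fixed points.

\begin{rem}
Let $X$ be negative definite with $H_1(X;\Z_2)=0$. Attach two copies of $X$ to $\CP^2$ along a free orbit of a linear involution. Then $L$ is the form of $X$ multiplied by $-2$, and Theorem~\ref{theo:main} becomes Donaldson's theorem for $X$.
\end{rem}

One can also say how much of \eqref{eq:KMT} itself survives without the odd type assumption. This part is an application of Furuta's method \cite{Fu}.

\begin{prop}\label{prop:even}
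Assume $b_1(W)=0$, $b^+_\iota(W)=b^+(W)$ and $\iota^*\fraks\cong\bar\fraks$. If \eqref{eq:KMT} fails, then $\iota$ is not of odd type and
\[
16\le c_1(\fraks)^2-\sigma(W)\le 8(b^+(W)-1).
\]
In particular, \eqref{eq:KMT} holds for involutions of either type when $b^+(W)\le2$.
\end{prop}

A symplectic holomorphic involution of a $K3$ surface, with the spin structure, attains both bounds. Thus the last assertion fails for $b^+=3$.

\subsection{A Fr\o yshov-type inequality for the anti-invariant lattice}

The bound \eqref{eq:main} is the first case of a more general inequality. Let $e\ne0$ satisfy $e\in\Min(e)$, and let $L^*$ be the dual lattice. Suppose that $a_1,\dots,a_r\in L$ and $b_1,\dots,b_s\in L^*$ all have even inner product with $e$. Define
\[
\eta=\sum_{z\in\Min(e)/\pm1}\ \prod_{i=1}^r\frac{\langle a_i,z\rangle}{2}\ \prod_{j=1}^s\frac{\langle b_j,z\rangle}{2}\ \in\Z_2 .
\]

\begin{theo}\label{theo:general}
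Under the hypotheses of Theorem~\ref{theo:main}, if $\eta\neq0$ then
\[
|e|^2\le b^+(W)+1+r+2s .
\]
\end{theo}

Sums of this kind, for unimodular lattices, occur in Fr\o yshov's instanton inequality \cite{Fr04} and in Scaduto's versions of it modulo powers of $2$ \cite{Sc}. There they give lower bounds for the genus of an embedded surface, whereas here they bound $b^+$.

\begin{cor}\label{cor:sum}
Under the same hypotheses, let $L=L_0\oplus L_1\oplus\dots\oplus L_k$ be an orthogonal splitting. For $1\le i\le k$, let $e_i\in L_i\setminus 2L_i^*$ be relevant. Then
\[
\sum_{i=1}^k(|e_i|^2-1)\le b^+(W).
\]
\end{cor}

The proof of Theorem~\ref{theo:general} counts reducible $SO(3)$-instantons, as Fintushel and Stern did for definite manifolds \cite{FS}. We do this over a sphere of metrics of dimension $b^+(W)$, on which $\iota$ acts antipodally. The Borsuk--Ulam theorem supplies the reducibles.

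Parametrized instanton moduli spaces were applied to diffeomorphisms by Ruberman \cite{Ru}, and the Borsuk--Ulam step parallels Baraglia's use of the Euler class of $H^+$ in Seiberg--Witten theory \cite{Ba21}. For $b^+=1$ and $|e|^2=3$, our count is a wall-crossing of the kind studied by Kotschick \cite{Ko}.

\subsection{Classification for small $b^+$}

We write $\Z^i$ for the diagonal lattice, and $A_n,D_n,E_n$ for the positive-definite root lattices.

\begin{cor}\label{cor:root}
Under the hypotheses of Theorem~\ref{theo:main}, suppose that $b^+(W)=1$, or that $b^+(W)=2$ and $L$ is even. Then
\[
L\cong\Z^i\oplus A_1^{\,j}\oplus R_1\oplus\dots\oplus R_k,\qquad k\le b^+(W),
\]
where each $R_l$ is $E_7$, $E_8$, or $D_{2n}$ with $n\ge2$. All these lattices occur.
\end{cor}

For $b^+=1$, this is precisely what must be added to \eqref{eq:KMT} to obtain a necessary and sufficient condition.

\begin{theo}\label{theo:class}
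Let $H$ be a unimodular lattice of positive index $1$. Let $\varphi$ be an isometry of $H$ with $\varphi^2=1$ whose anti-invariant sublattice is negative definite, and let $L$ be that sublattice with the sign of the form reversed. Then $(H,\varphi)$ is induced by some $(W,\iota)$ with $H_1(W;\Z_2)=0$ if and only if both of the following hold:
\begin{itemize}
\item[(a)] $L\cong\Z^i\oplus A_1^{\,j}\oplus R$, where $R$ is $0$, $E_7$, $E_8$, or $D_{2n}$ with $n\geq 2$;
\item[(b)] $c^2\le\sigma(H)$ for every characteristic vector $c\in H$ with $\varphi c=-c$.
\end{itemize}
In that case $W$ can be taken diffeomorphic to a rational surface.
\end{theo}

The lattices $D_{2n}$, $E_7$ and $E_8$ belong to the de Jonqui\`eres, Geiser and Bertini involutions. So on cohomology, the classification of birational involutions of the plane \cite{BB} persists for smooth involutions and all smooth structures, up to summands given by complex conjugation on $-\CP^2$. For the standard smooth structures, related results are the description of the isometries induced by diffeomorphisms \cite{FM} and Lee's study of involutions of del Pezzo surfaces \cite{Lee}.

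\begin{rem}
Neither condition implies the other. The involution $1\oplus(-1)$ of $\langle1\rangle\oplus 2(-E_8)$ satisfies (b) vacuously and violates (a). Let $U$ be the hyperbolic plane. The reflection of $U\oplus(-E_8)\oplus\langle-1\rangle$ in the last summand satisfies (a) and violates (b).
\end{rem}

\subsection{Applications to surfaces bounded by torus knots}

Let $m,n>1$ be coprime odd integers. Let $S\subset D^4$ be a smooth connected properly embedded surface, orientable or not, with boundary $T(m,n)$. Suppose that the double branched cover $\Sigma(S)$ is negative definite. The relative form of Theorem~\ref{theo:KMT}, together with \cite[Proposition 1.10]{KMT}, gives
\[
c_1(\fraks)^2-\sigma(\Sigma(S))\le16\,\delta_R(T(m,n))=-8\bar\mu(\Sigma(2,m,n)).
\]
The right-hand side is unbounded: it equals $8k$ for $T(4k-1,8k-3)$. We obtain a uniform bound.

\begin{theo}\label{theo:torus}
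In this situation the intersection form of $\Sigma(S)$ is $-\Z^i$ or $-(E_8\oplus\Z^i)$ for some $i$. Hence $c_1(\fraks)^2-\sigma(\Sigma(S))\le8$ for every spin$^c$ structure $\fraks$.
\end{theo}

\subsection{Non-smoothable involutions}

The following examples are out of reach of real Seiberg--Witten theory.

\begin{theo}\label{theo:nonsmooth}
Let $p\ge1$, $q\ge0$ and $2k\ge p+2$. Then $p\CP^2\#(q+8k)(-\CP^2)$ has a locally linear involution with $b^+_\iota=b^+$ which reverses no spin$^c$ structure, and which is not homotopic to a smooth involution for any smooth structure.
\end{theo}

\subsection{Remaining questions}

Theorem~\ref{theo:main} excludes $2$-torsion in $H_1(W;\Z)$, which Theorem~\ref{theo:KMT} allows. Our count is modulo $2$, and we have not been able to remove this hypothesis. We also do not reprove Theorem~\ref{theo:KMT}. It is an input to Proposition~\ref{prop:even} and Theorem~\ref{theo:class}.

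\begin{ques}
Does \eqref{eq:main} hold whenever $b_1(W)=0$? What is the analog of Theorem~\ref{theo:class} for $b^+\ge2$?
\end{ques}

\subsection{Structure of the paper}

Section~\ref{sec:prep} constructs the line bundles, surfaces and metrics that we need. Section~\ref{sec:moduli} proves Theorem~\ref{theo:general}. Section~\ref{sec:lattice} deduces Theorem~\ref{theo:main} and the corollaries, and proves Proposition~\ref{prop:even} and Theorem~\ref{theo:class}. Theorems~\ref{theo:torus} and~\ref{theo:nonsmooth} are proved in Section~\ref{sec:appl}.

\section{The involution on bundles, surfaces and metrics}\label{sec:prep}

\subsection{Real line bundles}

\begin{lem}\label{lem:fixed}
If $b_1(W)=0$ and $b^+_\iota(W)=b^+(W)$, then $\iota$ has a fixed point.
\end{lem}

\begin{proof}
Let $n_\pm$ and $\sigma_\pm$ be the ranks and signatures of the $(\pm1)$-eigenspaces in $H^2(W;\R)$. Suppose $\iota$ is free. The Lefschetz theorem gives $n_+=n_--2$. Multiplicativity of the signature gives $\sigma_+=\sigma_-=-n_-$, so $n_+\ge n_-$. This is a contradiction.
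\end{proof}

From here to the end of Section~\ref{sec:moduli} we assume the hypotheses of Theorem~\ref{theo:main} and put $p=b^+(W)$. The torsion subgroup $T$ of $H^2(W;\Z)$ has odd order.

Since $L$ is primitive in the unimodular lattice $H$, each $b\in L^*$ is the orthogonal projection of some $x\in H$. Then $2b=x-\iota^*x$, so
\begin{equation}\label{eq:2elem}
2L^*\subset L .
\end{equation}

\begin{lem}\label{lem:real}
Each $x\in L$ is the first Chern class, modulo torsion, of a Hermitian line bundle $\ell_x$ with an anti-linear isometric involution covering $\iota$.
\end{lem}

\begin{proof}
We argue as in \cite[Section 2]{KMT}. Lift $x$ to $\tilde x\in H^2(W;\Z)$. After subtracting half of $\tilde x+\iota^*\tilde x\in T$, we have $\iota^*\tilde x=-\tilde x$. The corresponding line bundle then has an anti-linear isometry $\tau$ covering $\iota$.

The square $\tau^2$ is a function $u:W\to U(1)$ with $u\circ\iota=\bar u$. At a fixed point $x_0$ we have $u(x_0)=1$, since an anti-linear isometry of a line is an involution. As $b_1(W)=0$, we can write $u=\exp(if)$ with $f(x_0)=0$, and then $f\circ\iota=-f$. The map $\exp(-if/2)\tau$ is the required involution.
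\end{proof}

\subsection{Surfaces}

\begin{lem}\label{lem:surf}
Let $a_1,\dots,a_r\in L\setminus\{0\}$ and $b_1,\dots,b_s\in L^*$, and put $m=r+2s$. There are closed connected oriented surfaces $\Sigma_1,\dots,\Sigma_m\subset W$ and an involution $i\mapsto i'$ of the indices such that:
\begin{itemize}
\item[(i)] $\iota$ maps $\Sigma_i$ onto $\Sigma_{i'}$, reversing orientation;
\item[(ii)] the functionals $z\mapsto z(\Sigma_i)$ on $L$ are $a_1,\dots,a_r,b_1,b_1,\dots,b_s,b_s$;
\item[(iii)] no three of the surfaces have a common point.
\end{itemize}
\end{lem}

\begin{proof}
For $a_i$, take the zero set of a generic invariant section of $\ell_{-a_i}$. Transversality off the fixed-point set is standard. Near a fixed point, the section is a function $f$ with $f\circ\iota=\bar f$, so it is generically non-zero at isolated fixed points. Along a fixed surface, the value of $f$ is an arbitrary real function, and its normal derivative is an arbitrary imaginary conormal field. Generically the former vanishes transversely along curves on which the latter has no zero. Hence the zero set is a smooth surface, and $\iota$ reverses its orientation.

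For $b_j$, take a generic connected surface representing the functional $b_j$, together with its image under $\iota$ with the opposite orientation.

Off the fixed-point set, general position excludes triple points. On the fixed-point set, the surfaces of the first kind cut out generic curves, and each pair of the second kind cuts out finitely many generic points. So (iii) holds there as well. Finally, make the surfaces of the first kind connected by adding thin tubes along generic pairs of arcs $\alpha,\iota(\alpha)$. Such arcs miss the fixed-point set and the other surfaces.
\end{proof}

\subsection{Antipodal families of metrics}

For a metric $g$, let $H^+(g)\subset H^2(W;\R)$ be the space of self-dual harmonic forms, and let $z^+_g$ be the component of a class $z$ in $H^+(g)$. A connection on an $SO(3)$ vector bundle is called {\it reducible} if it has a non-zero parallel section. We abbreviate anti-self-dual to ASD, and we use three standard facts.

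\begin{itemize}
\item[(F1)] Let $z\ne0$ have an ASD harmonic representative $\omega$. The derivative of $z^+_g$ along a variation $\mu\in\Gamma(\mathrm{Hom}(\Lambda^-,\Lambda^+))$ of the conformal structure is, up to a non-zero constant, the harmonic part of $\mu(\omega)$. This derivative is onto $H^+(g)$ \cite[Section 4.3]{DK}.
\item[(F2)] A non-flat irreducible ASD connection on $W$ is irreducible on every non-empty open set. In general a locally reducible non-flat ASD connection preserves a real line subbundle, and here that subbundle is trivial because $H^1(W;\Z_2)=0$. See \cite[Lemma 4.3.21]{DK} and \cite[Section 2(i)]{KM}.
\item[(F3)] At such an irreducible connection, the derivative of $(A,g)\mapsto F_A^{+}$ is surjective. This is the Freed--Uhlenbeck theorem; see \cite[Section 4.3]{DK} and \cite[Section 2(i)]{KM}.
\end{itemize}

\begin{lem}\label{lem:g0}
There is an invariant metric $g_0$ with $\{z\in H\mid z^+_{g_0}=0\}=L$.
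\end{lem}

\begin{proof}
For an invariant metric $g$, the hypothesis $b^+_\iota=b^+$ says that $\iota$ fixes $H^+(g)$ pointwise. Hence all classes in $L$ are ASD.

Let $u\in H$ be non-zero and invariant. Suppose it has an ASD harmonic representative $\omega$ for $g$, and pick $0\ne\theta\in H^+(g)$. The variation $\mu=\theta\otimes\omega$ is invariant, and
\[
\int\langle\mu(\omega),\theta\rangle=\int|\theta|^2|\omega|^2>0
\]
by unique continuation. By (F1), the closed set of invariant metrics with $u^+_g=0$ therefore has empty interior. Choose $g_0$ outside these countably many sets. If $z^+_{g_0}=0$, then $z+\iota^*z$ is invariant and ASD, so it vanishes.
\end{proof}

\begin{prop}\label{prop:family}
Let $0\neq e\in\Min(e)$. There is a smooth family of metrics $\{g_t\}_{t\in S^p}$ with $g_{-t}=\iota^*g_t$ and the following properties.
\begin{itemize}
\item[(i)] If $z\in H$ satisfies $-z^2\le|e|^2$ and $z^+_{g_t}=0$ for some $t$, then $z\in L$.
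\item[(ii)] For each $z\in\Min(e)$, the section $t\mapsto z^+_{g_t}\in H^+(g_t)$ is transverse to zero, and its number of zeros is $2$ modulo $4$.
\item[(iii)] For every $SO(3)$-bundle, the moduli space of ASD connections parametrized by $S^p$ is regular at its non-flat irreducible points.
\end{itemize}
\end{prop}

\begin{proof}
For $g$ near $g_0$, the ASD classes with $-z^2\le|e|^2$ lie in a fixed bounded set, which contains finitely many points of $H$. Since $z^+_g\ne0$ is an open condition on $g$, Lemma~\ref{lem:g0} gives an invariant open neighborhood $\mathcal U$ of $g_0$, in the space of all metrics, on which (i) holds.

Consider the families $S^p\to\mathcal U$ with $g_{-t}=\iota^*g_t$. The constant family $g_0$ is one of them. Because $t\ne-t$, the value of such a family at any given $t$ can be varied arbitrarily. By (F1), (F3) and the usual Sard--Smale argument, a generic family satisfies (iii) and the transversality in (ii).

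The projection $\pi$ onto $H^+(g_0)$ restricts to an isomorphism on each $H^+(g_t)$, and $\pi\circ\iota^*=\pi$. Put $f(t)=\pi(z^+_{g_t})$. Since $\iota^*z=-z$,
\[
f(-t)=\pi\,\iota^*\big((\iota^*z)^+_{g_t}\big)=-f(t).
\]
Thus $f$ is a transverse section of $\lambda^{\oplus p}$, where $\lambda$ is the tautological line bundle over $\RP^p$. As $w_1(\lambda)^p\ne0$, it has an odd number of zeros in $\RP^p$.
\end{proof}

\section{Parametrized moduli spaces and the Fr\o yshov-type inequality}\label{sec:moduli}

\subsection{Two reductions}

Suppose that Theorem~\ref{theo:general} fails, so that $\eta\ne0$ and $|e|^2\ge p+2+r+2s$. All $a_i$ are then non-zero. Since $0\neq e\in\Min(e)$, we have $e\notin2L$, so there is $b\in L^*$ with $\langle b,e\rangle$ odd. Then $\langle b,z\rangle$ is odd for all $z\in\Min(e)$.

By \eqref{eq:2elem} we may add copies of $2b$ to the list of the $a_i$, and this does not change $\eta$. Hence we may assume
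\begin{equation}\label{eq:m}
m:=r+2s=|e|^2-p-2 .
\end{equation}

Next we apply the blow-up trick of Morgan and Mrowka \cite{MM}. Attach two copies of $-\CP^2$ along a free orbit. This replaces $L$ by $L\oplus\Z\rho$, where $\rho$ is the difference of the two exceptional classes and $|\rho|^2=2$. Replace $e$ by $e+\rho$, and add $b+\rho/2$ to the list of the $b_j$.

Equation \eqref{eq:m} still holds. We have $\Min(e+\rho)=\{z\pm\rho\mid z\in\Min(e)\}$, and exactly one of the integers $(\langle b,z\rangle\pm1)/2$ is odd. So $\eta$ is unchanged. We may therefore also assume that $e$ is odd on an embedded sphere. Then no $SO(3)$-bundle with $w_2\equiv e$ admits a flat connection.

\subsection{The moduli spaces}

Let $V=\C\oplus\ell_e$. Lemma~\ref{lem:real} gives an anti-linear involution $\tau$ of $V$ covering $\iota$. Fix a $\tau$-invariant connection on $\det V$. For $k\ge0$, let $V_k$ be the $U(2)$-bundle with determinant $\ell_e$ and $c_2=-k$, so that $V_0=V$.

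We work with connections inducing the fixed connection on the determinant, modulo gauge transformations of determinant one. The terms ASD and reducible refer to the induced connection on $\mathfrak{su}(V_k)$. This bundle has $w_2\equiv e$ and $p_1=-|e|^2+4k$. For the family of Proposition~\ref{prop:family}, put
\[
\calM_k=\{(t,[A])\mid t\in S^p,\ A\text{ is a $g_t$-ASD connection on }V_k\}.
\]
Its irreducible part $\calM_k^*$ is a manifold of dimension
\begin{equation}\label{eq:dim}
2|e|^2-8k-3(1+p)+p=2m+1-8k .
\end{equation}
The formula $J(t,[A])=(-t,[\tau^*A])$ defines a free involution of $\calM_0$.

\begin{lem}\label{lem:red}
For $k>0$ there are no reducibles in $\calM_k$. The reducibles in $\calM_0$ are finite in number. Each determines a pair $\pm z\in\Min(e)$, and those belonging to a given pair form an odd number of $J$-orbits.
\end{lem}

\begin{proof}
A reducible connection gives a splitting $V_k=\ell_1\oplus\ell_2$, unique up to order. Let $z\in H$ be the image of $c_1(\ell_1)-c_1(\ell_2)$. Then
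\[
z^+_{g_t}=0,\qquad z\in e+2H,\qquad -z^2=|e|^2-4k .
\]
Proposition~\ref{prop:family}(i) gives $z\in L$, and so $z\in e+2L$ because $L$ is primitive. Since $e\in\Min(e)$, it follows that $k=0$ and $z\in\Min(e)$.

Conversely, let $z\in\Min(e)$. As $|T|$ is odd, each of the $|T|$ lifts of $z$ to $H^2(W;\Z)$ determines one splitting of $V$ up to isomorphism. As $b_1(W)=0$, this splitting carries one gauge class of $g_t$-ASD connections if $z^+_{g_t}=0$, and none otherwise. By Proposition~\ref{prop:family}(ii), the number of reducibles belonging to $\pm z$ is $2$ modulo $4$. The involution $J$ permutes them freely.
\end{proof}

Let $(t,[A])\in\calM_0$ be reducible. The stabilizer of $A$ consists of the maps $\mathrm{diag}(u,u^{-1})$ on $\ell_1\oplus\ell_2$. Let $\Gamma$ be its quotient by $\pm1$, a circle with coordinate $u^2$. The deformation complex splits according to
\[
\mathfrak{su}(V)=\R\oplus(\ell_1\otimes\ell_2^{-1}).
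\]

The first summand has $H^1=0$ and $H^2=H^+(g_t)$. The derivative of the ASD equation in $t$ takes values in this summand, and by Proposition~\ref{prop:family}(ii) it maps $T_tS^p$ isomorphically onto $H^+(g_t)$. In the second summand $\Gamma$ acts with weight one, and
\[
\dim_\C H^1-\dim_\C H^2=|e|^2-1-p=m+1 .
\]

The Kuranishi construction \cite[Section 4.2]{DK} thus identifies a neighborhood of $(t,[A])$ with $\psi^{-1}(0)/\Gamma$. Here $\psi$ is a $\Gamma$-equivariant map from a ball $B\subset\C^{m+1+h}$ to $\C^h$, for some $h\geq0$. By Proposition~\ref{prop:family}(iii), $\psi$ is transverse to zero away from the origin.

Intersect $\psi^{-1}(0)$ with a small sphere of generic radius and divide by $\Gamma$. The resulting {\it link} $\Lambda\subset\CP^{m+h}$ is the transverse zero set of a section of $\mathcal O(1)^{\oplus h}$. In particular,
\begin{equation}\label{eq:link}
c_1(\mathcal O(1))^m[\Lambda]\equiv1\pmod 2 .
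\end{equation}

Choose a link for one reducible in each $J$-orbit, and use its image under $J$ for the other. Removing the open neighborhoods bounded by the links leaves a $J$-invariant closed subset $\calM'\subset\calM_0$. It is a $(2m+1)$-manifold whose boundary is the union of the links.

\subsection{Cutting down}

Take the surfaces of Lemma~\ref{lem:surf}. Choose closed tubular neighborhoods $U_i$ with $\iota(U_i)=U_{i'}$, no three of which meet. Let $\calB_i$ be the Hilbert manifold of gauge classes of irreducible connections on $V|_{U_i}$, in a Sobolev completion of high order. Each $V_k|_{U_i}$ is isomorphic to $V|_{U_i}$, compatibly with determinants. By (F2) we obtain restriction maps
\[
\calM_k^*\to S^p\times\calB_i .
\]

An invariant metric on $W$ makes each $\Sigma_i$ a Riemann surface. Let $\mathcal D_i$ be the determinant line bundle of the family of operators $\bar\partial_A$ on $V|_{\Sigma_i}$. Their index is $e(\Sigma_i)+\chi(\Sigma_i)$, which is even. Hence the gauge transformation $-1$ acts trivially on $\mathcal D_i$, and $\mathcal D_i$ descends to $\calB_i$.

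At a reducible with class $z$, the element $\mathrm{diag}(u,u^{-1})$ acts on the fiber of $\mathcal D_i$ by
\[
u^{\chi(\ell_1|_{\Sigma_i})-\chi(\ell_2|_{\Sigma_i})}=(u^2)^{z(\Sigma_i)/2}.
\]
A $\Gamma$-equivariant line bundle over the ball $B$ is determined by its weight at the origin. Therefore
\begin{equation}\label{eq:weight}
\mathcal D_i|_\Lambda\cong\mathcal O\big(\pm z(\Sigma_i)/2\big)|_\Lambda .
\end{equation}

The map $\iota:\Sigma_i\to\Sigma_{i'}$ is anti-holomorphic, so $\tau$ intertwines the corresponding $\bar\partial$-operators anti-linearly. Consequently the free involution $J(t,[A])=(-t,[\tau^*A])$ of
\[
\mathcal Y=\bigsqcup_{i=1}^m S^p\times\calB_i
\]
lifts to an anti-linear involution of $\mathcal D=\bigsqcup_i\mathcal D_i$. The quotient $\mathcal D/J$ is a real $2$-plane bundle over the Hilbert manifold $\mathcal Y/J$. A section of it is a $J$-invariant collection of sections $\xi_i$ of $\mathcal D_i$ over $S^p\times\calB_i$.

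The $m$ restrictions of a point $(t,[A])\in\calM_k^*$ are distinct in $\mathcal Y/J$. Indeed, they lie in different components of $\mathcal Y$ and have the same coordinate $t$, while $J$ changes $t$. So the values of the $\xi_i$ at these restrictions can be varied independently.

By Sard's theorem we may therefore choose the section so that, for every $I\subset\{1,\dots,m\}$, the tuple $(\xi_i)_{i\in I}$ is transverse to zero on every $\calM_k^*$ and on every link. Then
\[
Z=\{x\in\calM'\mid\xi_1(x)=\dots=\xi_m(x)=0\}
\]
is a $J$-invariant $1$-manifold with boundary $Z\cap\partial\calM'$.

\begin{lem}\label{lem:compact}
The manifold $Z$ is compact.
\end{lem}

\begin{proof}
By Uhlenbeck's theorem \cite[Section 4.4]{DK}, any sequence in $Z$ has a subsequence converging, up to gauge, to some $(t,[A])\in\calM_k$ away from at most $k$ points of $W$. If $k=0$, the limit lies in $Z$, since $Z$ is closed in $\calM_0$.

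Suppose $k>0$. Then $A$ is irreducible by Lemma~\ref{lem:red}. At most $2k$ of the $U_i$ contain a bubble point. For every other index $i$, the restrictions converge in $S^p\times\calB_i$, so $\xi_i(t,[A])=0$. By \eqref{eq:dim} and transversality, $(t,[A])$ lies in a manifold of dimension at most
\[
2m+1-8k-2(m-2k)=1-4k<0 ,
\]
which is impossible.
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem~\ref{theo:general}]
Let $\Lambda$ be the link of a reducible with class $\pm z$. By \eqref{eq:link}, \eqref{eq:weight} and Lemma~\ref{lem:surf}(ii),
\[
\#(Z\cap\Lambda)\equiv\prod_{i=1}^r\frac{\langle a_i,z\rangle}{2}\ \prod_{j=1}^s\Big(\frac{\langle b_j,z\rangle}{2}\Big)^2\pmod 2 .
\]
Sum this over one link from each $J$-orbit. Lemma~\ref{lem:red} gives $\#\partial(Z/J)\equiv\eta\pmod2$. But $J$ is free, so $Z/J$ is a compact $1$-manifold by Lemma~\ref{lem:compact}, and it has an even number of boundary points. This contradicts $\eta\ne0$.
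\end{proof}

\section{Anti-invariant lattices}\label{sec:lattice}

\subsection{Relevant vectors and sharpness}

The vectors of $e+2L$ are the differences $v-w$ with $v,w\in L$ and $v+w=e$, and
\[
|v-w|^2=|e|^2-4\langle v,w\rangle .
\]
So $e\ne0$ fails to be relevant exactly when $e=v+w$ with $v,w\ne0$ and $\langle v,w\rangle\ge0$. In that case $v$ and $w$ are shorter than $e$. By induction on the norm, the relevant vectors generate $L$.

Our extremal examples come from binary codes.

\begin{prop}\label{prop:code}
Let $C\subset\Z_2^n$ be a $p$-dimensional subspace with $C\subset C^\perp$. There is an involution on a simply-connected $W$ with $b^+_\iota(W)=b^+(W)=p$ and
\[
L\cong\{x\in\Z^n\mid x\bmod2\in C^\perp\}.
\]
\end{prop}

\begin{proof}
Let $W_0=n(-\CP^2)$, with the equivariant connected sum of the complex conjugations. Its fixed-point set is $F=n\RP^2$. The $j$-th summand contains an invariant projective line $S_j$, whose orientation is reversed and which meets $F$ in a circle $\alpha_j$. The $\alpha_j$ form an orthonormal basis of $H_1(F;\Z_2)=\Z_2^n$.

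Some basis of $C$ is represented by disjoint two-sided simple closed curves $\gamma_1,\dots,\gamma_p\subset F$. To find them, represent a non-zero $c\in C$ by a simple closed curve, which is two-sided as $c\cdot c=0$. Surgery on it gives a connected surface with first homology $c^\perp/c$, and we continue inductively with $C/c$.

Each $\gamma_i$ has a neighborhood $S^1\times D^3$ on which the involution is a rotation of $D^3$. Let $W^\circ$ be the complement of these neighborhoods. Form $W$ by gluing in $p$ copies of $D^2\times S^2$, with the involution rotating $S^2$. Then $W$ is simply connected, $b_2(W)=n+2p$ and $\sigma(W)=-n$. So $b^+(W)=p$.

Let $\beta_i$ be the class of the $i$-th sphere $\mathrm{pt}\times S^2$. The exact sequences of $(W_0,W^\circ)$ and $(W,W^\circ)$ give
\[
0\to\bigoplus_i\Z\beta_i\to H_2(W^\circ)\to H_2(W_0)\to0,
\]
and they identify $H_2(W^\circ)$ with the orthogonal complement of the $\beta_i$ in $H_2(W)$. The $\beta_i$ are invariant and span an isotropic subspace of dimension $p$, so $b^+_\iota(W)=p$.

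Anti-invariant classes are orthogonal to the $\beta_i$. Thus $L$ lies in $H_2(W^\circ)$ and embeds isometrically in $H_2(W_0)=\Z^n$. If $\tilde x\in H_2(W^\circ)$ lifts $x\in\Z^n$, then
\[
\tilde x+\iota_*\tilde x=\sum_i k_i(x)\beta_i .
\]
Changing the lift changes the $k_i(x)$ by arbitrary even integers. So $x$ comes from $L$ exactly when all $k_i(x)$ are even.

It remains to show that $k_i(S_j)\equiv\alpha_j\cdot\gamma_i\pmod 2$. Near a transverse crossing of $\alpha_j$ and $\gamma_i$, choose coordinates $(x_1,x_2,y_1,y_2)$ in which the involution is $y\mapsto-y$, the sphere $S_j$ is the $(x_1,y_1)$-plane, and $\gamma_i$ is the $x_2$-axis. We lift $S_j$ by pushing it in the positive $y_2$-direction. Applying $-\iota_*$ gives the opposite push. The two pushes differ by a linking sphere of $\gamma_i$, so each crossing contributes $\pm\beta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
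If $e$ is relevant and $r=s=0$, then $\eta=1$. So \eqref{eq:main} follows from Theorem~\ref{theo:general}.

For sharpness, group $n=2p+2$ coordinates into $p+1$ pairs. Let $C$ consist of the words that are constant on each pair and non-zero on an even number of pairs. Then $\dim C=p$ and $C\subset C^\perp$. The lattice of Proposition~\ref{prop:code} consists of the integer vectors whose $p+1$ pair sums all have the same parity. It contains
\[
e=(1,0,1,0,\dots,1,0),\qquad |e|^2=p+1 .
\]
If $v\in L$ satisfies $\sum_iv_i(e_i-v_i)\ge0$, then $v_i\in\{0,e_i\}$ for all $i$. The parity condition then forces $v=0$ or $v=e$. Hence $e$ is relevant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
Put $e=e_1+\dots+e_k$, so that $\Min(e)=\{\sum\pm e_i\}$. Choose $u_i\in L_i$ with $\langle u_i,e_i\rangle$ odd, and put $a_i=u_i+u_k$ for $1\le i<k$. Represent the elements of $\Min(e)/\pm1$ by $z=\sum\epsilon_ie_i$ with $\epsilon_k=1$. The integer $\langle a_i,z\rangle/2$ depends only on $\epsilon_i$, and it is odd for exactly one value of $\epsilon_i$. So $\eta=1$, and Theorem~\ref{theo:general} gives $\sum|e_i|^2\le b^+(W)+k$.
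\end{proof}

\subsection{Root lattices}

We use the following holomorphic involutions of rational surfaces; see \cite{BB}. Here $K$ denotes the invariant sublattice of $H$, the integer $d$ is defined by $L^*/L\cong\Z_2^d$, and $\nu=\rank K-d$.

\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
involution & $L$ & $\rank K$ & $\nu$\\
\hline\hline
linear, on $\CP^2$ & $0$ & $1$ & $1$\\
rotation of one factor of $\CP^1\times\CP^1$ & $0$ & $2$ & $2$\\
exchange of the factors of $\CP^1\times\CP^1$ & $A_1$ & $1$ & $0$\\
de Jonqui\`eres, with $2n$ singular fibers & $D_{2n}$ & $2$ & $0$\\
Geiser & $E_7$ & $1$ & $0$\\
Bertini & $E_8$ & $1$ & $1$\\
\hline
\end{tabular}
\end{center}

Each of these fixes a curve, and in this table $K$ is odd exactly when $\nu=1$. Blowing up a fixed point adds $\langle-1\rangle$ to $K$. Blowing up a free orbit adds $\langle-2\rangle$ to $K$ and $A_1$ to $L$. An equivariant connected sum with complex conjugation on $-\CP^2$ adds $\Z$ to $L$.

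\begin{proof}[Proof of Corollary~\ref{cor:root}]
By Theorem~\ref{theo:main}, $L$ is generated by vectors of norm at most $2$. It is therefore an orthogonal sum of copies of $\Z$ and irreducible root lattices \cite[Chapter 4]{CS}. By \eqref{eq:2elem}, the latter can only be $A_1$, $D_{2n}$, $E_7$ or $E_8$. In each of these other than $A_1$, a root is relevant and has odd product with another root. Corollary~\ref{cor:sum} now gives $k\le b^+(W)$.

For the realization, take an equivariant connected sum of $b^+$ involutions from the table, and apply the operations above.
\end{proof}

\subsection{Involutions not of odd type}

\begin{proof}[Proof of Proposition~\ref{prop:even}]
Put $p=b^+(W)$ and suppose that \eqref{eq:KMT} fails. Then $p>0$ by Donaldson's theorem. By Lemma~\ref{lem:fixed} and \cite[Section 2]{KMT}, the involution lifts to an anti-linear isometry $I$ of the spinor bundles, compatible with Clifford multiplication, with $I^2=\pm1$. By definition, odd type means $I^2=1$. So $I^2=-1$ by Theorem~\ref{theo:KMT}.

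The Seiberg--Witten map commutes with $-\iota^*\oplus I$, since the verification in \cite[Section 2]{KMT} applies for either sign of $I^2$. This symmetry and the constant gauge transformations generate $\Pin(2)$. The spinors are quaternionic, so $c_1(\fraks)^2-\sigma(W)=16k$ with $k\ge1$. Let $\tilde\R$ be the non-trivial real one-dimensional representation of $\Pin(2)$. Then $H^+\cong\tilde\R^p$, and finite-dimensional approximation \cite{Fu} gives a $\Pin(2)$-map
\[
f:(\R^u\oplus\tilde\R^v\oplus\mathbb H^{l+k})^+\to(\R^u\oplus\tilde\R^{v+p}\oplus\mathbb H^l)^+
\]
which is the standard inclusion on $S^1$-fixed sets.

Let $\alpha\in R(\Pin(2))$ be the $K$-theoretic degree of the complexification $f\wedge f$. We apply tom Dieck's character formula, as in \cite{Br}. The character of $\alpha$ vanishes on $S^1$, because $p>0$. Its value at $I$ is $2^p/4^k$, because $f$ has degree one on the $I$-fixed sets. The first property shows that $\alpha$ is an integer multiple of $1-\tilde\R\otimes\C$, so its character at $I$ is even. Hence $p\ge2k+1$.
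\end{proof}

\subsection{The case $b^+=1$}

\begin{proof}[Proof of Theorem~\ref{theo:class}]
Condition (a) is necessary by Corollary~\ref{cor:root}. For (b), lift $c$ to an anti-invariant integral class, as in Lemma~\ref{lem:real}. In the absence of $2$-torsion, this lift is $c_1(\fraks)$ for a unique $\fraks$, and $\iota^*\fraks\cong\bar\fraks$. So Proposition~\ref{prop:even} gives (b).

Now assume (a) and (b). A summand $\Z$ of $L$ splits off $(H,\varphi)$, and the complement again satisfies (a) and (b). The summand can be restored by a connected sum with $-\CP^2$. So we may assume $L=A_1^{\,j}\oplus R$.

Define $K$, $d$ and $\nu$ as above. The pair $(H,\varphi)$ is determined by $K$, $L$ and the gluing isomorphism
\[
\gamma:K^*/K\to L^*/L,
\]
which preserves the discriminant bilinear forms with values in $\frac12\Z/\Z$. We show that $(H,\varphi)$ is isomorphic to a blow-up of an entry of the table.

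\smallskip
{\it Case 1: $K$ is odd.}
Here $\nu\ge1$, since $\nu=0$ would give $K=2K^*$, and then $K$ would be even. Blow-ups of entries of the table realize every pair $(L,\nu)$ with $\nu\ge1$ and with $K$ odd. It therefore suffices to show that $L$ and $\nu$ determine $(H,\varphi)$.

Over the $2$-adic integers, $K$ has an odd Jordan constituent of scale $1$ and rank $\nu$, and a constituent of scale $2$ and rank $d$. The latter is even exactly when the discriminant bilinear form is alternating. We use the $2$-adic symbols of \cite[Chapter 15, Section 7]{CS}. Since $\det K=\pm2^d$, sign walking makes both signs positive, and the total oddity is then fixed by the signature. So $L$ and $\nu$ determine the genus of $K$.

This genus has one class. That is clear in rank one. Otherwise $K$ is indefinite with $|\det K|=2^d$ and $d<\rank K$, and \cite[Chapter 15, Theorem 21 and Corollary 22]{CS} apply.

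Among our lattices $L$, only the $D_{4n}$ have a non-zero alternating discriminant form. Consequently
\[
K\cong
\begin{cases}
U(2)\oplus\langle-1\rangle^{\nu}&\text{if }L=D_{4n},\\
\langle1\rangle\oplus\langle-1\rangle^{\nu-1}\oplus\langle-2\rangle^d&\text{otherwise.}
\end{cases}
\]
We claim that every isometry of the bilinear form on $K^*/K$ lifts to $K$. This makes all choices of $\gamma$ equivalent and finishes Case 1.

In the first case, let $f_1,f_2$ be the isotropic basis of $U(2)$, and let $u$ generate a summand $\langle-1\rangle$. The exchange of $f_1$ and $f_2$ and the reflection in $f_1+2u$ induce generators of $GL_2(\Z_2)$.

In the second case, $K^*/K$ is $\Z_2^d$ with the standard form. Let $h$ generate $\langle1\rangle$, and let $y_1,\dots,y_d$ generate the summands $\langle-2\rangle$. Permutations of the coordinates lift. If $d\ge4$, the reflection in $2h+y_1+y_2+y_3+y_4$ induces the transvection along a word of weight four.

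These maps generate the orthogonal group of $\Z_2^d$. Indeed, an isometry fixes the all-ones word. So for $d>1$ it sends the first basis vector to a word of odd weight with some zero entry. If that weight is at least $3$, a transvection of weight four lowers it by $2$. We can thus arrange that the first basis vector is fixed, and induct on $d$.

\smallskip
{\it Case 2: $K$ is even.}
The linear form $x\mapsto x^2\bmod2$ on $H$ factors through $H/K\cong L^*$. Hence there is a characteristic vector $c$ of $H$ lying in $L$, unique modulo $2L$. Take $c$ of least norm. Since $L$ is even, $c/2\in L^*$.

Put $\Delta=\rank L+d-|c|^2$. As $\sigma(H)=2-\rank L-d-\nu$, condition (b) and the congruence $c^2\equiv\sigma(H)\pmod 8$ read
\[
\Delta\le2-\nu,\qquad \Delta\equiv2-\nu\pmod8 .
\]
The number $\Delta$ is a sum over the irreducible summands of $L$. The least norms in the classes of $L^*/L$ \cite[Chapter 4]{CS} give the following possible contributions:
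\[
A_1:\ 2,\,0;\qquad D_{2n}:\ 2n+2,\ 2n-2,\ 2,\ 2;\qquad E_7:\ 8,\,2;\qquad E_8:\ 8 .
\]

Thus $\Delta$ is even and non-negative, and so $\Delta=2-\nu$. There are two possibilities. Either $\nu=2$ and every summand is an $A_1$ contributing $0$, or $\nu=0$ and exactly one summand contributes $2$ while the rest contribute $0$. In both cases $L$ and $\nu$ determine $c$ modulo $2L$, up to isometries of $L$; for $D_4$ this uses triality.

Because $c$ is characteristic, $\gamma$ identifies the discriminant quadratic form $q_K$ with
\[
u\mapsto|u|^2+\langle c,u\rangle\in\mathbb Q/2\Z .
\]
By Nikulin \cite[Theorems 3.6.2 and 3.6.3]{Ni}, an indefinite even lattice with $2K^*\subset K$ is determined by its signature pair and $q_K$, and every isometry of $q_K$ lifts to $K$. The same is trivially true in the rank one case $K=\langle2\rangle$. So $L$ and $\nu$ again determine $(H,\varphi)$.

Each pair $(L,\nu)$ found above is realized, with $K$ even, by blowing up free orbits in one of the four entries of the table with $\nu\ne1$. These examples satisfy (a) and (b) by the necessity already proved. Hence one of them is isomorphic to $(H,\varphi)$.
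\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Applications to torus knots}

\begin{proof}[Proof of Theorem~\ref{theo:torus}]
The boundary of $\Sigma(S)$ is the homology sphere $Y=\Sigma(2,m,n)$. Its Seifert circle action has weights $(mn,2n,2m)$. Since $mn$ is odd, the element $-1$ of the circle acts as the covering involution.

The manifold $-Y$ bounds a simply-connected star-shaped plumbing $P$ over which the circle action extends, and whose non-central weights are at most $-2$ \cite[Chapter 2]{Or}. The legs span a negative-definite sublattice of corank one, so $b^+(P)\le1$. The element $-1$ acts trivially on $H^2(P)$.

We obtain a smooth involution on $W=\Sigma(S)\cup_YP$. Since $S$ is connected, $H_1(\Sigma(S);\Z_2)=0$; see the proof of \cite[Lemma 4.5]{KMT}. Hence $H_1(W;\Z_2)=0$. The covering involution acts as $-1$ on $H^2(\Sigma(S);\mathbb Q)$, because the quotient is $D^4$. So $L$ is the intersection lattice of $\Sigma(S)$ with its sign reversed, and it is unimodular.

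If $b^+(W)=0$, then $L$ is diagonal by Donaldson's theorem. If $b^+(W)=1$, the unimodular lattices allowed by Corollary~\ref{cor:root} are $\Z^i$ and $E_8\oplus\Z^i$.
\end{proof}

\begin{rem}
The Milnor fiber of $T(3,5)$ realizes $E_8$, so the uniform bound $8$ is optimal. It cannot be proved without the involution. Indeed, $\Sigma(2,4k-1,8k-3)$ bounds the negative-definite even plumbing of rank $8k$ with central weight $-2$ and three legs: $(-2)$, $(-2,-2k)$, and a chain of $8k-4$ weights $-2$. This also gives the value $\bar\mu=-k$ used in the introduction.
\end{rem}

\subsection{Applications to non-smoothable involutions}

\begin{proof}[Proof of Theorem~\ref{theo:nonsmooth}]
Note that $k\ge2$. Put $e=(\frac12,\dots,\frac12)\in\R^{4k}$, and let $\Gamma_{4k}=D_{4k}\cup(e+D_{4k})$, a unimodular lattice. In any decomposition $e=v+w$ in $\Gamma_{4k}$, one term, say $v$, has integer coordinates. If $v\ne0$, then
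\[
\langle v,w\rangle=\sum_i v_i\big(\tfrac12-v_i\big)<0 .
\]
So $e$ is relevant, of norm $k$.

By Freedman \cite{Fre}, there is a closed simply-connected topological 4-manifold $X$ with form $-\Gamma_{4k}$. A connected sum of linear involutions acts trivially on the homology of $p\CP^2\#q(-\CP^2)$. Attach two copies of $X$ along a free orbit. The result has a locally linear involution, an odd indefinite form, and vanishing Kirby--Siebenmann invariant. By \cite{Fre} it is homeomorphic to $p\CP^2\#(q+8k)(-\CP^2)$.

There is an invariant class of square $1$, so no characteristic vector is anti-invariant. The lattice $L$ is $\Gamma_{4k}$ with its form doubled, so it has a relevant vector of norm $2k>p+1$. By Theorem~\ref{theo:main}, no smooth involution induces this action on cohomology, whatever the smooth structure.
\end{proof}

\end{document}
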